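\documentclass[10pt,oneside,a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\Rn}{\mathbb{R}^{n}}
\newcommand{\Rt}{\mathbb{R}^{3}}
\newcommand{\eps}{\varepsilon}

\title[Higher derivatives of weak solutions]
{On the higher derivatives of arbitrary weak solutions of the
Navier--Stokes equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the integrability of the higher derivatives of weak
solutions of the Navier--Stokes equation, without assuming the local
energy inequality. In dimension three we prove that the estimates
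$\nabla^{k}u\in L^{4/(k+1),\infty}_{loc}$ of Vasseur and
Choi--Vasseur hold for every Leray--Hopf solution if $2\le k\le10$.
For $k\ge11$ we obtain $\nabla^{k}u\in L^{p}_{loc}$ for all
$p<1/(k-8)$. The first result requires no energy inequality at all,
and it extends to every dimension $n\ge3$ in the range
$k<(3n+2)/(n-2)$.
\end{abstract}

\maketitle

\section{Introduction and main results}

Let $n\ge3$ and $0<T\le\infty$. We are interested in the unforced
Navier--Stokes equation
\begin{equation}\label{NS}
\left\{
\begin{array}{rcl}
\partial_{t}u+(u\cdot\nabla)u-\Delta u&=&-\nabla P\\
\nabla\cdot u&=&0
\end{array}\right.
\qquad\text{on }(0,T)\times\Rn
\end{equation}
for the velocity $u$ and the pressure $P$. Throughout, $\nabla^{k}u$
is the tensor of all spatial derivatives of order $k$, the Lebesgue
measure of a set $E$ is $|E|$, and
\begin{equation*}
  D(u):=\int_{0}^{T}\int_{\Rn}|\nabla u|^{2}\,dx\,dt
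\end{equation*}
is the total dissipation. Several notions of solution will be
compared.

\begin{definition}
A \emph{weak solution} is a divergence free field
$u\in L^{\infty}(0,T;L^{2}(\Rn))$ with $D(u)<\infty$, which satisfies
\eqref{NS} when tested against smooth, compactly supported,
divergence free fields. We always choose the representative which is
weakly continuous in time with values in $L^{2}$. A weak solution in
dimension $n=3$ is a \emph{Leray--Hopf solution} if
\begin{equation}\label{SEI}
  \|u(t)\|_{L^{2}}^{2}+2\int_{t'}^{t}\|\nabla u\|_{L^{2}}^{2}\,d\tau
  \le\|u(t')\|_{L^{2}}^{2}
\end{equation}
for almost every $t'$ and every $t\in(t',T)$.
\end{definition}

Global weak solutions exist for all divergence free data in $L^{2}$
\cite{Hopf,Leray}. In dimension three one can also construct solutions
which are \emph{suitable}, meaning that they satisfy the local energy
inequality \cite{CKN}. Whether every Leray--Hopf solution is suitable
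is an open problem.

The definition controls one derivative of $u$, and it is natural to
ask what the equation implies for the following ones. Let $n=3$. Two
classical bounds apply to an arbitrary Leray--Hopf solution. Maximal
regularity for the Stokes system gives $\nabla^{2}u\in L^{5/4}$ for
positive times (see \cite{GigaSohr}). The method of Foias, Guillop\'e
and Temam \cite{FGT} (see also \cite{Duff}) gives, for every $k$,
\begin{equation}\label{FGTbound}
  \nabla^{k}u\in L^{\frac{2}{2k-1}}_{t}L^{2}_{x}
  \qquad\text{locally in time}.
\end{equation}
Here $\nabla^{k}u$ is a classical derivative, since a Leray--Hopf
solution is smooth in $x$ at almost every time.

Much more is known for special solutions. Constantin \cite{Constantin}
constructed solutions with $\nabla^{2}u\in L^{p}$ for $p<4/3$, and
Lions \cite{Lions} reached the space $L^{4/3,\infty}$. Vasseur
\cite{Vasseur} discovered the corresponding estimate for all orders,
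with $p<4/(k+1)$, and Choi and Vasseur \cite{CV} proved it at the
endpoint:

\begin{theorem}[Vasseur, Choi--Vasseur]\label{thm:V}
Let $u$ be a smooth solution of \eqref{NS} in dimension three, with
finite energy and initial value $u_{0}$. For $k\ge2$ and any compact
set $K\subset(0,T)\times\Rt$, the quasi-norm of $\nabla^{k}u$ in
$L^{4/(k+1),\infty}(K)$ is bounded by a constant depending only on
$k$, $K$ and $\|u_{0}\|_{L^{2}}$.
\end{theorem}

It is also shown in \cite{CV} that, for any datum in $L^{2}$, there is
a weak solution whose fractional derivatives of order less than $3$
are locally integrable. For suitable solutions, Vasseur and Yang
\cite{VY} proved that $\nabla^{2}u\in L^{4/3,q}_{loc}$ for all
$q>4/3$. Trace and mixed norm estimates are given in \cite{Yang}.

The proofs in \cite{Vasseur,CV,VY,Yang} rest on an $\eps$-regularity
theorem, and hence on the local energy inequality. They say nothing
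about a general Leray--Hopf solution. Nor can one pass from a specially
constructed solution to a general one by uniqueness; see
\cite{ABC,HWY,HQSZ} for results on its failure. When $n\ge4$ the
obstruction is more serious, since the usual constructions do not
produce the local energy inequality (see \cite{Wu} for $n=4$).

The purpose of this paper is to prove the higher derivative estimates
for \emph{all} weak solutions, in all dimensions, up to an explicit
order. Denote by $u_{j}$, $j\in\mathbb{Z}$, the Littlewood--Paley
blocks of $u$ in the space variable (see Section \ref{sec:prelim}).
For a real number $\alpha$ and an integer $m\ge0$ we set
\begin{equation*}
  F_{\alpha,m}(t,x):=\sum_{j\in\mathbb{Z}}
  2^{j(\alpha-m)}|\nabla^{m}u_{j}(t,x)|.
\end{equation*}
This function measures $\alpha$ derivatives of $u$ at the point
$(t,x)$. We also introduce the exponents
\begin{equation*}
  \kappa:=\frac{n}{n-2},
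  \qquad
  \alpha_{n}:=4\kappa-1=\frac{3n+2}{n-2}.
\end{equation*}
Thus $\alpha_{3}=11$, $\alpha_{4}=7$, $\alpha_{5}=17/3$, and
$\alpha_{n}>3$ for every $n$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $n\ge3$, $1<\alpha<\alpha_{n}$ and $m\ge0$. There is a constant
$C=C(n,\alpha,m)$ such that, for every weak solution $u$ of \eqref{NS}
and every $r>0$,
\begin{equation}\label{mainest}
  \bigl|\{(t,x)\in(r^{2},T)\times\Rn\ \colon\
  F_{\alpha,m}(t,x)>Cr^{-\alpha-1}\}\bigr|\le Cr^{4}D(u).
\end{equation}
In particular $F_{\alpha,m}\in
L^{4/(\alpha+1),\infty}_{loc}((0,T)\times\Rn)$.
\end{theorem}

No energy inequality, local or global, is assumed. The estimate is
invariant under the scaling of the equation, and the dissipation is
the only norm of $u$ which appears in it. In terms of ordinary
derivatives it reads as follows.

\begin{corollary}\label{cor:der}
Let $u$ be a weak solution of \eqref{NS}, $n\ge3$.
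\begin{enumerate}
\item If $k$ is an integer and $2\le k<\alpha_{n}$, the series
$\sum_{j}\nabla^{k}u_{j}$ converges absolutely almost everywhere and
its sum belongs to $L^{4/(k+1),\infty}_{loc}$. The sum equals
$\nabla^{k}u(t,x)$ whenever $u(t,\cdot)$ is smooth near $x$. In
particular, every Leray--Hopf solution satisfies
\begin{equation*}
  \nabla^{k}u\in L^{\frac{4}{k+1},\infty}_{loc}((0,T)\times\Rt),
  \qquad 2\le k\le10.
\end{equation*}
\item If $1\le p<2$ and $0<\alpha<\frac4p-1$, then
$\chi u\in L^{p}(0,T;W^{\alpha,p}(\Rn))$ for every
$\chi\in C^{\infty}_{c}((0,T)\times\Rn)$.
\end{enumerate}
\end{corollary}

For instance, the third derivatives of any Leray--Hopf solution are
locally in weak $L^{1}$, whereas \eqref{FGTbound} gives the exponent
$2/5$. For the remaining orders we combine our method with
\eqref{SEI}:

\begin{theorem}\label{thm:high}
Let $u$ be a Leray--Hopf solution and $k\ge11$. Then
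\begin{equation*}
  \nabla^{k}u\in L^{p}_{loc}((0,T)\times\Rt)
  \qquad\text{for all}\quad 0<p<\frac{1}{k-8}.
\end{equation*}
\end{theorem}

Since $1/(k-8)=4/(k+1)$ when $k=11$, the full range $p<4/(k+1)$ of
\cite{Vasseur} is valid for every Leray--Hopf solution up to order
eleven. For $k\ge12$ our exponent is larger than the one in
\eqref{FGTbound} but smaller than the one in Theorem \ref{thm:V}. We
do not know whether this loss, or the restriction
$\alpha<\alpha_{n}$, is necessary. We also stress that our results do
not extend the theorem of \cite{CKN} on the singular set to
solutions which are not suitable.

We borrow from \cite{Vasseur} the idea of following the trajectories of
a mollified velocity field, and of using incompressibility to average
the dissipation along them. The new ingredient is Proposition
\ref{prop:local}, which takes the place of $\eps$-regularity. If the
dissipation in a unit cylinder is $\eps$, we cannot prove that the
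solution is smooth there. We can prove, however, that a
Littlewood--Paley block of moderately high frequency has size roughly
$\eps^{\kappa}$, instead of the obvious $\eps^{1/2}$. To this end we
split the solution into a part which is small in the critical space
$L^{2}_{t}L^{\infty}_{x}$ and a part which is very small in
$L^{2}_{t}L^{2}_{x}$, somewhat in the spirit of the splitting of the
data in \cite{Calderon}.

Section \ref{sec:prelim} contains the notation and some standard
estimates. The local estimate is proved in Section \ref{sec:local}.
We deduce Theorem \ref{thm:main} and Corollary \ref{cor:der} in
Section \ref{sec:main}, and Theorem \ref{thm:high} in Section
\ref{sec:high}.

\section{Preliminaries}\label{sec:prelim}

We write $A\lesssim B$ if $A\le CB$, and $A\simeq B$ if both
$A\lesssim B$ and $B\lesssim A$. Except in Section \ref{sec:high} and
in the proof of Corollary \ref{cor:der}, the constants may depend on
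the dimension and on the fixed parameters, but not on the solution.

Fix a radial Schwartz function $\varphi$ such that
$\widehat{\varphi}=1$ for $|\xi|\le1$ and $\widehat{\varphi}=0$ for
$|\xi|\ge2$, and set
\begin{equation*}
  S_{j}f:=2^{jn}\varphi(2^{j}\cdot)*f,
  \qquad
  \Delta_{j}:=S_{j}-S_{j-1},
  \qquad
  f_{j}:=\Delta_{j}f.
\end{equation*}
We refer to \cite{BCD} for the basic properties of these operators.
The symbol of $\Delta_{j}$ is supported in
$2^{j-1}\le|\xi|\le2^{j+1}$. Therefore
\begin{equation}\label{lowlow}
  \Delta_{j}(S_{i}f\otimes S_{i}f)=0\qquad\text{if}\quad j\ge i+4,
\end{equation}
and for each $m\ge0$ there is a tensor valued Schwartz function $\psi$
such that
\begin{equation}\label{blockgrad}
  \nabla^{m}f_{j}=2^{j(m-1)}\,2^{jn}\psi(2^{j}\cdot)*\nabla f.
\end{equation}
In particular, if $M$ is the Hardy--Littlewood maximal operator in the
space variable,
\begin{equation}\label{maxbound}
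  |\nabla^{m}f_{j}|\lesssim2^{j(m-1)}M|\nabla f|.
\end{equation}

Let $\mathbb{P}$ be the Leray projection. For $t>0$, denote by
$G_{j}(t,\cdot)$ and $K_{j}(t,\cdot)$ the convolution kernels of
$e^{t\Delta}\Delta_{j}$ and of
$e^{t\Delta}\Delta_{j}\mathbb{P}\nabla\cdot$ respectively, and let
$K_{j}=0$ for $t\le0$. For $j=0$ their symbols are smooth, are
supported in a fixed annulus, and decay exponentially in $t$ together
with all their derivatives. By scaling we get, for all $m,N\ge0$,
\begin{equation}\label{kernel}
  2^{j}|\nabla^{m}G_{j}(t,x)|+|\nabla^{m}K_{j}(t,x)|
  \lesssim2^{j(m+n+1)}\bigl(1+4^{j}t+2^{j}|x|\bigr)^{-N}.
\end{equation}
Thus $\|K_{j}\|_{L^{2}_{t}L^{1}_{x}}\lesssim1$ and
$\|K_{j}\|_{L^{2}_{t}L^{2}_{x}}\lesssim2^{jn/2}$. If $\star$ denotes
convolution in space and time, Young's inequality gives
\begin{equation}\label{young}
\begin{split}
  \bigl\||K_{j}|\star f\bigr\|_{L^{2}_{t}L^{q}_{x}}
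  &\lesssim\|f\|_{L^{1}_{t}L^{q}_{x}},\qquad q=1,2,\\
  \bigl\||K_{j}|\star f\bigr\|_{L^{2}_{t}L^{2}_{x}}
  &\lesssim2^{jn/2}\|f\|_{L^{1}_{t}L^{1}_{x}}.
\end{split}
\end{equation}

A weak solution can be tested against divergence free Schwartz
fields, by density. Hence its blocks satisfy
\begin{equation}\label{blockeq}
  \partial_{t}u_{j}-\Delta u_{j}
  =-\Delta_{j}\mathbb{P}\nabla\cdot(u\otimes u).
\end{equation}
Since $u\otimes u\in L^{\infty}_{t}L^{1}_{x}$, each $u_{j}$ is a
Lipschitz function of time with values in $H^{N}(\Rn)$, for every $N$.

The last fact we need is a form of Leray's theory of strong solutions.
It is not used in the proof of Theorem \ref{thm:main}.

\begin{lemma}[\cite{Leray}; see also \cite{RRS}]\label{lem:strong}
There is $c_{0}>0$ with the following property. If $u$ is a
Leray--Hopf solution, $2\rho^{2}<t<T$ and
\begin{equation}\label{goodtime}
  \int_{t-2\rho^{2}}^{t-\rho^{2}}\|\nabla u\|_{L^{2}}^{2}\,d\tau
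  \le c_{0}\rho,
\end{equation}
then $u(t)$ is smooth and
$\|\nabla^{m}u(t)\|_{L^{\infty}}\le C_{m}\rho^{-m-1}$ for all $m\ge0$.
\end{lemma}

\begin{proof}
By scaling we may take $\rho=1$. There is a time $t'\in(t-2,t-1)$ from
which \eqref{SEI} holds and such that
$\|\nabla u(t')\|_{L^{2}}^{2}\le2c_{0}$. If $c_{0}$ is small, the
strong solution with datum $u(t')$ exists on $[t',t'+2]$, and its
spatial derivatives are bounded by universal constants on
$[t'+1,t'+2]$. It coincides with $u$ by weak-strong uniqueness.
\end{proof}

Note that, for almost every $t$, condition \eqref{goodtime} holds when
$\rho$ is small enough.

\section{A local estimate}\label{sec:local}

In this section $v$ is a vector field on $[-1,0]\times\Rn$, which is
the sum of a function in $L^{\infty}_{t}L^{2}_{x}$ and of a bounded
function of time alone. We assume that for $j\ge1$ the block $v_{j}$
is Lipschitz in time with values in every $H^{N}$ and solves
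\begin{equation}\label{veq}
  \partial_{t}v_{j}-\Delta v_{j}
  =-\Delta_{j}\mathbb{P}\nabla\cdot(v\otimes v).
\end{equation}
We use the notations $B_{a}:=\{|x|<a\}$,
$Q_{a}:=(-a,0)\times B_{a}$ and
\begin{equation*}
  g(t):=\Bigl(\int_{\Rn}(1+|x|)^{-n-1}|\nabla v(t,x)|^{2}\,dx
  \Bigr)^{\frac12}.
\end{equation*}

\begin{proposition}\label{prop:local}
Let $0<\gamma<1/n$ and $m\ge0$. Suppose that
\begin{equation}\label{hyp}
  S_{0}v(t,0)=0\quad\text{for all }t\in[-1,0],
  \qquad
  \int_{-1}^{0}g(t)^{2}\,dt\le\eps\le1.
\end{equation}
Then, for all $j\ge1$,
\begin{equation}\label{localest}
  |\nabla^{m}v_{j}(0,0)|\le C(n,m,\gamma)\,2^{j(m+n+1)}
  \bigl(\eps^{\kappa-\gamma}+2^{-j/\gamma}\bigr).
\end{equation}
\end{proposition}

The proof occupies the rest of the section.

\subsection{Estimates at a fixed time}
Fix $t$ such that $g=g(t)<\infty$, and let $\overline{v}_{\lambda}$ be
the average of $v(t,\cdot)$ on $B_{\lambda}$, $\lambda\ge1$. By
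Poincar\'e's inequality,
\begin{equation*}
  \|v-\overline{v}_{\lambda}\|_{L^{2}(B_{\lambda})}
  \lesssim\lambda^{\frac{n+3}{2}}g.
\end{equation*}
The same bound follows for $|\overline{v}_{\lambda}-\overline{v}_{1}|$,
so that
$\|v-\overline{v}_{1}\|_{L^{2}(B_{\lambda})}\lesssim\lambda^{n+2}g$.
The first assumption in \eqref{hyp} can be written
$\overline{v}_{1}=-\int\varphi\,(v-\overline{v}_{1})\,dx$, and we
deduce that $|\overline{v}_{1}|\lesssim g$. Together with Minkowski's
inequality this proves
\begin{equation}\label{growth}
  \|v\|_{L^{2}(B_{\lambda})}+\|S_{i}v\|_{L^{2}(B_{\lambda})}
  \lesssim\lambda^{n+2}g
  \qquad\text{for all }\lambda\ge1,\ i\ge0.
\end{equation}
In particular $\|S_{0}v\|_{L^{\infty}(B_{1})}\lesssim g$. Applying the
Cauchy--Schwarz and Minkowski inequalities to \eqref{blockgrad}, we
also find
\begin{equation*}
  \|v_{j}\|_{L^{\infty}(B_{1})}\lesssim2^{j(\frac n2-1)}g,
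  \qquad
  \|v_{j}\|_{L^{2}(B_{1})}\lesssim2^{-j}g,
  \qquad j\ge1.
\end{equation*}
We sum these bounds, recalling that $n\ge3$, and we integrate in time.
For all $i\ge0$ we obtain
\begin{align}
  \|S_{i}v\|_{L^{2}_{t}L^{\infty}_{x}(Q_{1})}
  &\lesssim2^{i(\frac n2-1)}\eps^{\frac12},\label{low}\\
  \|v-S_{i}v\|_{L^{2}_{t}L^{2}_{x}(Q_{1})}
  &\lesssim2^{-i}\eps^{\frac12}.\label{high}
\end{align}

\subsection{Localization of the equation}
The kernel $K_{j}$ decays rapidly. For this reason the nonlocal
character of the pressure causes no trouble for a single block.

\begin{lemma}\label{lem:loc}
Let $0<a<b\le\frac12$ and $j\ge1$. Let either $\Gamma=v\otimes v$, or
\begin{equation*}
  \Gamma=v\otimes v-S_{i}v\otimes S_{i}v
  \qquad\text{with}\quad0\le i\le j-4.
\end{equation*}
Then on the closure of $Q_{a}$ we have
\begin{equation*}
  v_{j}=-K_{j}\star(\mathbf{1}_{Q_{b}}\Gamma)+e_{j},
  \qquad
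  |\nabla^{m}e_{j}|\le C(n,a,b,m,N)\,2^{-jN}
\end{equation*}
for all $m,N\ge0$.
\end{lemma}

\begin{proof}
By \eqref{hyp} there is $t_{0}\in(-1,-\frac12)$ with
$g(t_{0})^{2}\le2$. By \eqref{veq} and \eqref{lowlow},
\begin{equation*}
  v_{j}(t)=G_{j}(t-t_{0})*v(t_{0})
  -\int_{t_{0}}^{t}K_{j}(t-\tau)*\Gamma(\tau)\,d\tau.
\end{equation*}
Thus $e_{j}$ consists of the first term and of the part of the second
one which comes from outside $Q_{b}$. If $(t,x)\in\overline{Q_{a}}$,
$\tau\le t$ and $(\tau,y)\notin Q_{b}$, with $\tau<0$, then either
$|y|\ge b$ or $t-\tau\ge b-a$. In both cases
\begin{equation*}
  1+4^{j}(t-\tau)+2^{j}|x-y|\ge c(a,b)\,2^{j}(1+|y|).
\end{equation*}
This applies in particular to $\tau=t_{0}$. By \eqref{kernel} and
\eqref{growth} we conclude that, for every large $N'$,
\begin{equation*}
  |\nabla^{m}e_{j}(t,x)|\lesssim2^{j(m+n+1-N')}
  \Bigl(g(t_{0})+\int_{-1}^{0}g^{2}\,d\tau\Bigr)
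  \lesssim2^{j(m+n+1-N')}.\qedhere
\end{equation*}
\end{proof}

\subsection{Decomposition of the solution}
Until Subsection \ref{sub:end} we assume that $0<\eps\le\eps_{0}$,
where $\eps_{0}=\eps_{0}(n,\gamma)$ is small. We set
\begin{equation*}
  \beta:=\frac{\gamma}{4},
  \qquad
  I:=\Bigl\lceil\frac{6}{\beta}\Bigr\rceil,
  \qquad
  \omega:=\eps^{\kappa-\gamma}.
\end{equation*}
Since $\kappa\le3$, we have $\eps^{3}\le\omega\le\omega^{1/2}$. Let
$i_{0},J,J'$ be the least integers such that
\begin{equation*}
  2^{i_{0}}\ge\eps^{-\beta},
  \qquad
  2^{J(n-2)}\ge\eps^{2\beta-1},
  \qquad
  2^{J'}\ge\eps^{-3}.
\end{equation*}
As $\beta<(1-2\beta)/(n-2)$, we can choose $\eps_{0}$ so that
$i_{0}+6I+4\le J\le J'$. Note that $J'\lesssim\log(1/\eps)$.

We split $v=S_{J}v+W$. By \eqref{low} and the choice of $J$,
\begin{equation}\label{serrin}
  \|S_{i}v\|_{L^{2}_{t}L^{\infty}_{x}(Q_{1})}\lesssim\eps^{\beta}
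  \qquad\text{for}\quad0\le i\le J.
\end{equation}
By \eqref{high}, the square of $\|W\|_{L^{2}(Q_{1})}$ is at most a
constant times
$2^{-2J}\eps\simeq\eps^{\kappa-4\beta/(n-2)}$. Hence
\begin{equation}\label{W}
  \|W\|_{L^{2}(Q_{1})}\lesssim\omega^{\frac12},
  \qquad
  2^{Jn/2}\|W\|_{L^{2}(Q_{1})}\lesssim\eps^{\beta}.
\end{equation}

We shall improve the estimate of the high frequencies of $v$ in $2I$
steps. At each step we raise the frequency cut-off a little and we
shrink the cylinder. For $0\le l\le2I$ let
\begin{equation*}
  i_{l}:=i_{0}+3l,
  \qquad
  Q^{l}:=Q_{1/(l+2)},
  \qquad
  L_{l}:=S_{i_{l}}v,
  \qquad
  H_{l}:=v-L_{l},
\end{equation*}
and
\begin{equation*}
  \Gamma_{l}:=v\otimes v-L_{l}\otimes L_{l}
  =L_{l}\otimes H_{l}+H_{l}\otimes L_{l}+H_{l}\otimes H_{l}.
\end{equation*}
The number of steps depends only on $\gamma$, so the constants remain
under control. By Lemma \ref{lem:loc}, for $l<2I$ and $j\ge i_{l}+4$,
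\begin{equation}\label{step}
  |v_{j}|\le|K_{j}|\star(\mathbf{1}_{Q^{l}}|\Gamma_{l}|)+C2^{-jN}
  \qquad\text{on }Q^{l+1}.
\end{equation}
We take $N\ge3/\beta$, so that the errors add up to at most
\begin{equation}\label{errors}
  \sum_{j\ge i_{0}}2^{-jN}\lesssim\eps^{3}.
\end{equation}

\subsection{Estimate of the high frequencies}
Let $Y_{l}:=\|H_{l}\|_{L^{2}(Q^{l})}$. Since
$H_{l}=S_{J}v+W-L_{l}$, we have
\begin{equation*}
  |\Gamma_{l}|\lesssim(|L_{l}|+|S_{J}v|)\,|H_{l}|+|W|\,|H_{l}|.
\end{equation*}
On $Q^{l}$, the norm of the first term in $L^{1}_{t}L^{2}_{x}$ is
$\lesssim\eps^{\beta}Y_{l}$ by \eqref{serrin}. The norm of the second
one in $L^{1}_{t}L^{1}_{x}$ is at most $\|W\|_{L^{2}(Q_{1})}Y_{l}$.
For $l<2I$ we write
\begin{equation*}
  H_{l+1}=\sum_{j=i_{l}+4}^{J}v_{j}+W,
\end{equation*}
and we apply \eqref{step}, \eqref{young}, \eqref{errors} and
\eqref{W}. This gives
\begin{equation*}
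\begin{split}
  Y_{l+1}
  &\lesssim\sum_{j=i_{l}+4}^{J}
  \bigl(\eps^{\beta}+2^{jn/2}\|W\|_{L^{2}(Q_{1})}\bigr)Y_{l}
  +\eps^{3}+\omega^{\frac12}\\
  &\lesssim J\eps^{\beta}Y_{l}+\omega^{\frac12}
  \lesssim\eps^{\beta/2}Y_{l}+\omega^{\frac12}.
\end{split}
\end{equation*}
We have $Y_{0}\lesssim1$ by \eqref{high}, and
$\eps^{I\beta/2}\le\eps^{3}$. By iteration we obtain
\begin{equation}\label{Yl}
  Y_{l}^{2}\lesssim\omega\qquad\text{for}\quad I\le l\le2I.
\end{equation}

\subsection{Estimate of the nonlinear term}
Let now $\Phi_{l}:=\|\Gamma_{l}\|_{L^{1}(Q^{l})}$. For
$I\le l\le2I$, the bound
$|\Gamma_{l}|\lesssim|L_{l}||H_{l}|+|H_{l}|^{2}$ together with
\eqref{serrin} and \eqref{Yl} yields
\begin{equation}\label{Phi}
  \Phi_{l}\lesssim
  \eps^{\beta}\|H_{l}\|_{L^{2}_{t}L^{1}_{x}(Q^{l})}+\omega.
\end{equation}
In particular $\Phi_{I}\lesssim1$. For $I\le l<2I$ we write this time
\begin{equation*}
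  H_{l+1}=\sum_{j=i_{l}+4}^{J'}v_{j}+(v-S_{J'}v).
\end{equation*}
We estimate the sum by \eqref{step}, \eqref{errors} and the case $q=1$
of \eqref{young}, and the last term by \eqref{high}. The result is
\begin{equation*}
  \|H_{l+1}\|_{L^{2}_{t}L^{1}_{x}(Q^{l+1})}
  \lesssim J'\Phi_{l}+\eps^{3}.
\end{equation*}
Inserting this in \eqref{Phi}, with $l+1$ in place of $l$, we find
$\Phi_{l+1}\lesssim\eps^{\beta/2}\Phi_{l}+\omega$. After $I$ steps we
arrive at
\begin{equation}\label{Phifinal}
  \Phi_{2I}\lesssim\omega.
\end{equation}

\subsection{Conclusion of the proof}\label{sub:end}
Let $C_{1}:=2^{6I+5}$. If $2^{j}\ge C_{1}\eps^{-\beta}$, then
$j\ge i_{2I}+4$, and we can apply Lemma \ref{lem:loc} with
$\Gamma=\Gamma_{2I}$ and $Q_{b}=Q^{2I}$. By \eqref{kernel},
\eqref{errors} and \eqref{Phifinal} we obtain
\begin{equation}\label{almost}
  |\nabla^{m}v_{j}(0,0)|\lesssim2^{j(m+n+1)}\eps^{\kappa-\gamma}
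  \qquad\text{if}\quad
  0<\eps\le\eps_{0},\quad 2^{j}\ge C_{1}\eps^{-\beta}.
\end{equation}

Now let $\eps\le1$ and $j\ge1$ be arbitrary, and define
\begin{equation*}
  \eps':=\max\bigl\{\eps,\ (C_{1}2^{-j})^{1/\beta}\bigr\}.
\end{equation*}
If $\eps'\le\eps_{0}$, we may use \eqref{almost} with $\eps'$ in place
of $\eps$. This proves \eqref{localest}, because
$(\kappa-\gamma)/\beta\ge1/\gamma$. If $\eps'>\eps_{0}$, then
$\eps^{\kappa-\gamma}+2^{-j/\gamma}$ is bounded from below by a
positive constant. On the other hand, Lemma \ref{lem:loc} with
$\Gamma=v\otimes v$, together with \eqref{kernel} and \eqref{growth},
gives $|\nabla^{m}v_{j}(0,0)|\lesssim2^{j(m+n+1)}$. The proof of
Proposition \ref{prop:local} is complete.

\begin{remark}
The exponent $\kappa$ has a heuristic explanation, which plays no role
in the proofs. An eddy of size $\rho$, velocity $1/\rho$ and lifetime
$\rho^{2}$ dissipates $\eps=\rho^{n-2}$, and the integral of $|v|^{2}$
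over it is $\rho^{n}=\eps^{\kappa}$. Through the pressure it induces a
velocity of order $\eps^{\kappa}|x|^{-n-1}$ at large distances (compare
\cite{DS}). For a suitable solution, such an eddy is excluded by
$\eps$-regularity. Our argument does not exclude it, and only bounds
its effect.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $u$ be a weak solution and write $D=D(u)$.

\subsection{A change of variables}
We follow here the method of \cite{Vasseur}. Let $i\ge0$ and
$R=2^{-i}$. The field $b:=S_{i}u$ is continuous, divergence free, and
bounded together with its spatial derivatives. Hence the problem
\begin{equation*}
  \partial_{\tau}X(\tau;t,x)=b(\tau,X(\tau;t,x)),
  \qquad X(t;t,x)=x
\end{equation*}
has a unique solution, and the map $x\mapsto X(\tau;t,x)$ preserves
Lebesgue measure for all $\tau,t$. For $R^{2}<t<T$ we define
\begin{equation*}
  \mathcal{E}_{R}(t,x):=R^{2-n}\int_{t-R^{2}}^{t}\int_{\Rn}
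  \Bigl(1+\frac{|y|}{R}\Bigr)^{-n-1}
  |\nabla u(\tau,X(\tau;t,x)+y)|^{2}\,dy\,d\tau.
\end{equation*}
Integrating first in $x$, then in $y$ and in $t$, we obtain
\begin{equation}\label{average}
  \int_{R^{2}}^{T}\int_{\Rn}\mathcal{E}_{R}\,dx\,dt\lesssim R^{4}D.
\end{equation}

Fix a point $(t,x)$ with $R^{2}<t<T$ and $\mathcal{E}_{R}(t,x)\le1$,
and write $X(\tau)=X(\tau;t,x)$. For $s\in[-1,0]$ and $y\in\Rn$ we set
\begin{equation*}
  v(s,y):=R\bigl[u(\tau,X(\tau)+Ry)-\dot X(\tau)\bigr],
  \qquad\tau=t+R^{2}s.
\end{equation*}
We check the assumptions of Proposition \ref{prop:local}. Since
$\dot X=b(\tau,X)$, we have $S_{0}v(s,0)=0$. By a change of variables,
the integral in \eqref{hyp} equals $\mathcal{E}_{R}(t,x)$. Since
$\Delta_{h}$ annihilates constants, for $h\ge1$ we have
\begin{equation*}
  v_{h}(s,y)=R\,u_{h+i}(\tau,X(\tau)+Ry),
\end{equation*}
and this function is Lipschitz in $s$ with values in every $H^{N}$.
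Finally, since $\nabla\cdot u=0$,
\begin{equation*}
\begin{split}
  \partial_{s}v_{h}-\Delta v_{h}
  &=R^{3}\bigl[\partial_{t}u_{h+i}-\Delta u_{h+i}
  +\dot X\cdot\nabla u_{h+i}\bigr],\\
  \Delta_{h}\mathbb{P}\nabla\cdot(v\otimes v)
  &=R^{3}\bigl[\Delta_{h+i}\mathbb{P}\nabla\cdot(u\otimes u)
  -\dot X\cdot\nabla u_{h+i}\bigr],
\end{split}
\end{equation*}
where the right hand sides are evaluated at $(\tau,X(\tau)+Ry)$. Thus
\eqref{veq} follows from \eqref{blockeq}.

We apply Proposition \ref{prop:local} to the block $v_{j-i}$ and we
return to the original variables. For all $j>i$ we get
\begin{equation}\label{pointwise}
  |\nabla^{m}u_{j}(t,x)|\lesssim2^{j(m+1)}\,2^{n(j-i)}
  \bigl(\mathcal{E}_{R}(t,x)^{\kappa-\gamma}+2^{-(j-i)/\gamma}\bigr).
\end{equation}

We shall use a different frame for each block, at a scale slightly
larger than its wavelength. Given $\delta\in(0,1)$ and $j\ge1$, we
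choose
\begin{equation}\label{Rj}
  i=j-\lceil\delta j\rceil,
  \qquad
  R_{j}:=2^{-i}\simeq2^{-(1-\delta)j},
  \qquad
  \mathcal{E}^{j}:=\mathcal{E}_{R_{j}}.
\end{equation}
Note that $0\le i<j$ and $R_{j}\le1$. Then \eqref{pointwise} takes the
form
\begin{equation}\label{key}
  |\nabla^{m}u_{j}|\lesssim2^{j(m+1+n\delta)}
  \bigl((\mathcal{E}^{j})^{\kappa-\gamma}+2^{-j\delta/\gamma}\bigr)
  \qquad\text{where}\quad t>R_{j}^{2},\quad\mathcal{E}^{j}\le1.
\end{equation}

\subsection{The exceptional set}
We prove \eqref{mainest} for $r=1$. Since $\alpha+1<4\kappa$, we can
fix $\sigma\in(0,4)$ with $\alpha+1<\sigma\kappa$. Next we fix
$\delta\in(0,1)$ so small that
\begin{equation*}
  \sigma<4(1-\delta),
  \qquad
  \alpha+1+n\delta<\sigma\kappa.
\end{equation*}
Finally we fix $\gamma\in(0,1/n)$ so small that
\begin{equation}\label{gamma}
  \alpha+1+n\delta<\min\{\sigma(\kappa-\gamma),\ \delta/\gamma\}.
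\end{equation}
Let $Z$ be the set of the points of $(1,T)\times\Rn$ at which either
$M|\nabla u|>1$, or $\mathcal{E}^{j}>2^{-\sigma j}$ for some $j\ge1$.
By the maximal theorem, \eqref{average} and Chebyshev's inequality,
\begin{equation*}
  |Z|\lesssim D+\sum_{j\ge1}2^{\sigma j}\,2^{-4(1-\delta)j}D
  \lesssim D.
\end{equation*}

Consider now a point of $(1,T)\times\Rn$ which is not in $Z$. For the
low frequencies we use \eqref{maxbound} and the assumption $\alpha>1$:
\begin{equation*}
  \sum_{j\le0}2^{j(\alpha-m)}|\nabla^{m}u_{j}|
  \lesssim\sum_{j\le0}2^{j(\alpha-1)}\lesssim1.
\end{equation*}
For the high frequencies we use \eqref{key} and \eqref{gamma}:
\begin{equation*}
  \sum_{j\ge1}2^{j(\alpha-m)}|\nabla^{m}u_{j}|
  \lesssim\sum_{j\ge1}2^{j(\alpha+1+n\delta)}
  \bigl(2^{-j\sigma(\kappa-\gamma)}+2^{-j\delta/\gamma}\bigr)
  \lesssim1.
\end{equation*}
Thus $F_{\alpha,m}\lesssim1$ outside $Z$, which is \eqref{mainest} for
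$r=1$.

\subsection{Conclusion of the proof}
If $r$ is a power of $2$, we apply the case just proved to the weak
solution $u^{r}(t,x):=ru(r^{2}t,rx)$. We have
$D(u^{r})=r^{2-n}D(u)$, and the function $F_{\alpha,m}$ associated
with $u^{r}$ is $r^{\alpha+1}F_{\alpha,m}(r^{2}t,rx)$. The change of
variables multiplies measures by $r^{n+2}$, and \eqref{mainest}
follows. For a general $r$ we use the power of $2$ in $(r/2,r]$ and we
increase $C$.

Finally, if $K\subset(0,T)\times\Rn$ is compact, \eqref{mainest} gives
\begin{equation*}
  |K\cap\{F_{\alpha,m}>\lambda\}|\lesssim\lambda^{-4/(\alpha+1)}D
\end{equation*}
for all large $\lambda$. Since $|K|<\infty$, this means that
$F_{\alpha,m}\in L^{4/(\alpha+1),\infty}(K)$. The proof of Theorem
\ref{thm:main} is complete.

\begin{proof}[Proof of Corollary \ref{cor:der}]
The series in (1) is dominated by $F_{k,k}$. Since $u(t)\in L^{2}$, we
have $\nabla^{k}S_{j}u\to0$ as $j\to-\infty$, while
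$\nabla^{k}S_{j}u(t,x)\to\nabla^{k}u(t,x)$ as $j\to+\infty$ if
$u(t,\cdot)$ is smooth near $x$. For a Leray--Hopf solution this is
the case at almost every time, by Lemma \ref{lem:strong}.

To prove (2), choose $\alpha'$ with
$\max\{1,\alpha\}<\alpha'<\frac4p-1$. Then $\alpha'<3<\alpha_{n}$ and
$p<4/(\alpha'+1)$, so that $F_{\alpha',m}\in L^{p}_{loc}$ for every
$m$. Consequently, for $j\ge1$,
\begin{equation*}
  \|\chi u_{j}\|_{L^{p}_{t}L^{p}_{x}}\lesssim2^{-j\alpha'},
  \qquad
  \|\chi u_{j}\|_{L^{p}_{t}W^{3,p}_{x}}\lesssim2^{j(3-\alpha')},
\end{equation*}
with constants depending on $u$ and $\chi$. By interpolation,
$\|\chi u_{j}\|_{L^{p}_{t}W^{\alpha,p}_{x}}\lesssim
2^{j(\alpha-\alpha')}$, which is summable. The remaining term $S_{0}u$
is bounded together with all its spatial derivatives.
\end{proof}

\section{Proof of Theorem \ref{thm:high}}\label{sec:high}

Here $n=3$ and $\kappa=3$. Fix $k\ge11$, $0<p<1/(k-8)$ and a compact
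set $K\subset(0,T)\times\Rt$. In this section the constants may depend
on $u$ and $K$. Since $k\ge11$, we have
\begin{equation}\label{pcond}
  p<\tfrac13,\qquad p(k+1)-4<0,\qquad p(k-8)-1<0.
\end{equation}
Let $\delta,\gamma>0$ be small numbers, to be chosen, and let $R_{j}$,
$\mathcal{E}^{j}$ be as in \eqref{Rj}. We consider only indices
$j\ge j_{0}$, with $j_{0}$ so large that $t>2R_{j}^{2}$ on $K$.

\subsection{Decomposition of the domain}
Let $\Sigma_{j}$ be the set of the times $t\in(2R_{j}^{2},T)$ at which
\eqref{goodtime} fails for $\rho=R_{j}$. By Fubini's theorem and
Chebyshev's inequality,
\begin{equation*}
  |\Sigma_{j}|\le c_{0}^{-1}R_{j}D(u).
\end{equation*}
We cover $K$ by the three sets
\begin{equation*}
  A_{j}:=K\cap\{t\notin\Sigma_{j}\},
  \qquad
  A'_{j}:=K\cap\{\mathcal{E}^{j}>1\},
  \qquad
  A''_{j}:=K\cap\{t\in\Sigma_{j},\ \mathcal{E}^{j}\le1\}.
\end{equation*}

On $A_{j}$ we use Lemma \ref{lem:strong}. For any integer $N\ge k$,
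\begin{equation*}
  |\nabla^{k}u_{j}|\lesssim2^{j(k-N)}\|\nabla^{N}u(t)\|_{L^{\infty}}
  \lesssim2^{j(k-N)}R_{j}^{-N-1}\simeq2^{j(k+1-\delta(N+1))}.
\end{equation*}
Taking $N$ large, depending on $\delta$, we obtain
\begin{equation}\label{first}
  \int_{A_{j}}|\nabla^{k}u_{j}|^{p}\lesssim2^{-jp}.
\end{equation}

By \eqref{average} we have $|A'_{j}|\lesssim R_{j}^{4}$, and by
\eqref{blockgrad} we have
$\|\nabla^{k}u_{j}\|_{L^{2}_{t}L^{2}_{x}}\lesssim2^{j(k-1)}$. H\"older's
inequality gives
\begin{equation}\label{second}
  \int_{A'_{j}}|\nabla^{k}u_{j}|^{p}
  \lesssim2^{jp(k-1)}R_{j}^{4-2p}.
\end{equation}

Finally $|A''_{j}|\lesssim R_{j}$. Set $q:=(3-\gamma)p$, which is less
than $1$. By H\"older's inequality and \eqref{average},
\begin{equation*}
  \int_{A''_{j}}(\mathcal{E}^{j})^{q}
  \lesssim R_{j}^{1-q}R_{j}^{4q}=R_{j}^{1+3q}.
\end{equation*}
Hence \eqref{key} implies
\begin{equation}\label{third}
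  \int_{A''_{j}}|\nabla^{k}u_{j}|^{p}\lesssim2^{jp(k+1+3\delta)}
  \bigl(R_{j}^{1+3(3-\gamma)p}+2^{-jp\delta/\gamma}\bigr).
\end{equation}

\subsection{Conclusion of the proof}
Recall that $R_{j}\simeq2^{-(1-\delta)j}$. As $\delta,\gamma\to0$, the
exponent of $2^{j}$ in \eqref{second} tends to $p(k+1)-4$, and the
exponent in the first term of \eqref{third} tends to $p(k-8)-1$. Both
limits are negative by \eqref{pcond}. We can therefore fix a small
$\delta$, and then a small $\gamma$, so that these two exponents are
negative and moreover $\delta/\gamma>k+1+3\delta$. Summing
\eqref{first}, \eqref{second} and \eqref{third}, we find $c>0$ such
that
\begin{equation*}
  \int_{K}|\nabla^{k}u_{j}|^{p}\lesssim2^{-cj}
  \qquad\text{for all }j\ge j_{0}.
\end{equation*}
The field $\nabla^{k}S_{j_{0}}u$ is bounded. Since $p<1$ and $u(t)$ is
smooth for almost every $t$, we conclude that
\begin{equation*}
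  \int_{K}|\nabla^{k}u|^{p}
  \le\int_{K}|\nabla^{k}S_{j_{0}}u|^{p}
  +\sum_{j>j_{0}}\int_{K}|\nabla^{k}u_{j}|^{p}<\infty.
\end{equation*}
This proves Theorem \ref{thm:high}.

\end{document}
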